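# A short proof that Friedman–Sheard realisability realises itself

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayashi and Leigh proved that their type-free theory $\mathsf{FSR}$ of classical realisability provably realises all of its theorems. Their proof constructs a realiser for each axiom in turn. We show that the two sides of every compositional axiom provably have the same refutations. Hence the term that realises substitution of equals realises all these axioms too. This gives a short, self-contained proof of their theorem.

## 1. Introduction

Hayashi and Leigh [3] introduced a theory $\mathsf{FSR}$ that axiomatises Krivine's classical realisability [5] in the style of the Friedman–Sheard truth theory $\mathsf{FS}$ [1]. Its extension $\mathsf{FSR}^\emptyset$ asserts that the pole is empty. Their main theorem is the following, where $t\in|A|$ is the formula "$t$ realises $A$".

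**Theorem 1 (self-realisability [3, §3]).** *For every formula $A$, if $\mathsf{FSR}^\emptyset\vdash A$, then $\mathsf{FSR}\vdash t\in|A|$ for some term $t$. In particular, each of $\mathsf{FSR}$ and $\mathsf{FSR}^\emptyset$ realises all of its own theorems.*

**The previous proof.** The proof in [3] is the only one I know of. It refers to [4] for the realisation of arithmetic. It then treats the seven remaining axioms in seven lemmas, two of which are left as similar to others. The realisers are built individually, using case distinctions, combinators acting on realisers of coded sentences, and realisers of coded tautologies.

**What is new.** We replace those seven lemmas by one observation. *Unquote* a formula by replacing the atomic statements "$r$ refutes $\phi$" and "$r$ realises $\phi$" by their explicit versions.

- Unquoting does not change the refutations of a formula (Lemma 2).
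- The two sides of each compositional axiom unquote to the same sentence, up to closed terms of equal value (Corollary 3).

Neither fact involves constructing a realiser. Together they show that a single term, already needed for the equality axioms, realises every compositional axiom. The closure axiom for the pole needs no separate treatment, because it is redundant in $\mathsf{FSR}^\emptyset$.

The other ingredients are known, and we prove them in full. The realisation of logic and arithmetic follows [4, 5], with $\mu$-notation borrowed from Parigot [7]. The treatment of the empty pole and of the two rules follows [3], and the term in Lemma 4 is essentially one used there for two of the axioms. Beyond the definitions, our proof of Theorem 1 uses only the $s$-$m$-$n$ theorem and routine arithmetisation of syntax.

Section 5 also derives the principal application in [3], the determination of proof-theoretic strength. Unquoting handles the upper bound there as well.

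## 2. Definitions

The language $\mathcal L$ has $=,\to,\forall$ and symbols for all primitive recursive functions. We write $\bot$ for $0=1$ and $\neg A$ for $A\to\bot$. The other connectives are defined as usual. Pairing $\langle x,y\rangle$ has projections $(\cdot)_0,(\cdot)_1$, and $\langle x,y,z\rangle$ means $\langle x,\langle y,z\rangle\rangle$. Kleene application is written $x\cdot y\simeq z$.

The language $\mathcal L_R$ adds three predicates: $x\in\mathbb P$ ("$x$ is in the pole"), $x\,F\,y$ ("$x$ refutes $y$") and $x\,T\,y$ ("$x$ realises $y$"). The formulas $r=s$ and $r\in\mathbb P$ are called *basic*. The theory $\mathsf{PA}$ always includes induction for the whole language under discussion.

Inside a theory, $\phi,\psi$ range over codes of sentences, $\chi(v)$ over codes of formulas with at most $v$ free, and $\xi,\eta$ over codes of closed terms. The numeral of $n$ is $\bar n$. Corners denote the code of the expression built from the displayed parts.

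### Explicit realisability

For a term $s$ and an $\mathcal L_R$-formula $A$, the formulas $s\in\|A\|$ and $s\in|A|$ are defined recursively:

$$
\begin{aligned}
s\in|A| &:\equiv \forall b\,(b\in\|A\|\to\langle s,b\rangle\in\mathbb P)\qquad(b\text{ fresh}),\\
s\in\|Q\| &:\equiv Q\to s\in\mathbb P\qquad(Q\text{ basic}),\\
s\in\|A\to B\| &:\equiv (s)_0\in|A|\wedge(s)_1\in\|B\|,\\
s\in\|\forall xA(x)\| &:\equiv (s)_1\in\|A((s)_0)\|,\\
s\in\|r\,F\,u\| &:\equiv s\,F\,\rho_F(r,u),\\
s\in\|r\,T\,u\| &:\equiv s\,F\,\rho_T(r,u).
\end{aligned}
$$

As in [3], the function symbols $\rho_F,\rho_T$ come from the primitive recursion theorem. Provably in $\mathsf{PA}$, for all $n$ and $\phi$,

$$\rho_F(n,\phi)=\ulcorner\bar n\in\|\phi\|\urcorner,\qquad \rho_T(n,\phi)=\ulcorner\bar n\in|\phi|\urcorner .$$

Every clause commutes with substitution. So, by an induction on $A$ that formalises in $\mathsf{PA}$,

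$$(s\in\|A\|)[r/x]\ \equiv\ s[r/x]\in\|A[r/x]\|,\tag{Sub}$$

and likewise for $|A|$. We often use this silently.

### The theories

The theory $\mathsf{GCR}$ consists of $\mathsf{PA}$, the axiom

$$x\cdot y\simeq z\to(z\in\mathbb P\to\langle x,y\rangle\in\mathbb P),\tag{Pole}$$

and the following *compositional axioms*:

$$
\begin{array}{lrcl}
(\mathrm T)& a\,T\,\phi&\leftrightarrow&\forall b\,(b\,F\,\phi\to\langle a,b\rangle\in\mathbb P),\\
(\mathrm{At})& a\,F\,\ulcorner Q(\bar x,\bar y)\urcorner&\leftrightarrow&(Q(x,y)\to a\in\mathbb P),\\
(\mathrm{Imp})& a\,F\,\ulcorner\phi\to\psi\urcorner&\leftrightarrow&(a)_0\,T\,\phi\wedge(a)_1\,F\,\psi,\\
(\mathrm{All})& a\,F\,\ulcorner\forall v\,\chi(v)\urcorner&\leftrightarrow&(a)_1\,F\,\ulcorner\chi((\bar a)_0)\urcorner,\\
(\mathrm{Reg})& a\,F\,\ulcorner\chi(\xi)\urcorner&\leftrightarrow&a\,F\,\ulcorner\chi(\eta)\urcorner .
\end{array}
$$

Here $Q(x,y)$ is $x=y$ or $x\in\mathbb P$. Each equivalence $C\leftrightarrow D$ is asserted under a guard. The guard says that the codes are of the indicated kinds and, in (Reg), that $\xi$ and $\eta$ have the same value. It is $\Sigma_1$, so it can be written $\exists w\,E$ with $E$ an equation. We take as the official axioms

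$$E\to(C\to D)\qquad\text{and}\qquad E\to(D\to C).\tag{1}$$

In [3], (At) is split into two cases and (Reg) is stated in one direction. The two axiomatisations are equivalent over $\mathsf{PA}$.

We identify formulas that differ only in the names of bound variables. This is harmless for codes: by induction on the number of logical symbols, $\mathsf{GCR}$ proves that such sentences have the same refutations and realisers.

The theory $\mathsf{FSR}$ adds to $\mathsf{GCR}$ two rules, for closed terms $s$ and $\mathcal L_R$-sentences $A$:

$$\frac{s\in|A|}{s\,T\,\ulcorner A\urcorner}\ (\mathrm{NECR})\qquad\qquad\frac{s\,T\,\ulcorner A\urcorner}{s\in|A|}\ (\mathrm{CONECR}).$$

The theory $\mathsf{FSR}^\emptyset$ has the same rules and the further axiom $\forall x\,\neg(x\in\mathbb P)$.

## 3. Unquoting

We treat $\|A\|$ as a class and write $[\phi]$ for the class $\{a: a\,F\,\phi\}$. Thus $\|A\|=[\phi]$ abbreviates $\forall a\,(a\in\|A\|\leftrightarrow a\,F\,\phi)$. By (T), $\mathsf{GCR}$ proves

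$$\|A\|=[\phi]\ \to\ \forall x\,(x\in|A|\leftrightarrow x\,T\,\phi).\tag{2}$$

Call a formula $C(\vec x;\vec\phi)$ *schematic* if every second argument of $F$ or $T$ in it is one of the free variables $\vec\phi$, and these variables occur nowhere else. Its other free variables are $\vec x$.

Given numbers $\vec x$ and sentences $\vec\phi$, the *unquotation* $C^\circ$ is the code of the sentence obtained from $C$ by replacing

$$r\,F\,\phi_i\ \text{ by }\ r\in\|\phi_i\|,\qquad\quad r\,T\,\phi_i\ \text{ by }\ r\in|\phi_i|,$$

and then replacing the variables $\vec x$ by the numerals of their values. For fixed $C$, this is a primitive recursive function of $\vec x,\vec\phi$.

**Lemma 2.** *For each schematic $C$, $\mathsf{GCR}$ proves that $\|C\|=[C^\circ]$ for all numbers $\vec x$ and all sentences $\vec\phi$.*

*Proof.* We use external induction on $C$. By (Reg), a closed term in a coded sentence may be exchanged for the numeral of its value.

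If $C$ is basic, the claim is (At), after such exchanges.

If $C$ is $r\,F\,\phi$, let $m$ be the value of $r$. By definition, $\|C\|=[\rho_F(m,\phi)]=[\ulcorner\bar m\in\|\phi\|\urcorner]$. This equals $[C^\circ]$ by (Sub) and (Reg). The same argument applies to $r\,T\,\phi$, with $\rho_T$ and $|\phi|$.

For an implication, the induction hypothesis, (2) and (Imp) give

$$a\in\|A\to B\|\iff(a)_0\,T\,A^\circ\wedge(a)_1\,F\,B^\circ\iff a\,F\,(A\to B)^\circ .$$

For $\forall xA(x)$, put $m=(a)_0$. By (Sub), $A(m)^\circ$ is the instance of $(\forall xA)^\circ$ at $\bar m$. So the induction hypothesis, (Reg) and (All) give

$$a\in\|\forall xA\|\iff(a)_1\,F\,A(m)^\circ\iff a\,F\,(\forall xA)^\circ .\qquad\square$$

**Corollary 3.** *For each compositional axiom, written as in (1), $\mathsf{GCR}\vdash E\to\|C\|=\|D\|$.*

*Proof.* Assume $E$. Both $C$ and $D$ are instances of schematic formulas at codes of sentences. By Lemma 2, it suffices to show that $[C^\circ]=[D^\circ]$. The unquoted sentences are as follows.

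$$
\begin{array}{lll}
 & C^\circ & D^\circ\\ \hline
(\mathrm T)& \bar a\in|\phi| & \forall b\,(b\in\|\phi\|\to\langle\bar a,b\rangle\in\mathbb P)\\
(\mathrm{At})& \bar a\in\|Q(\bar x,\bar y)\| & Q(\bar x,\bar y)\to\bar a\in\mathbb P\\
(\mathrm{Imp})& \bar a\in\|\phi\to\psi\| & (\bar a)_0\in|\phi|\wedge(\bar a)_1\in\|\psi\|\\
(\mathrm{All})& \bar a\in\|\forall v\,\chi(v)\|\quad & (\bar a)_1\in\|\chi((\bar a)_0)\|\\
(\mathrm{Reg})& \bar a\in\|\chi(\xi)\| & \bar a\in\|\chi(\eta)\|
\end{array}
$$

In each of the first four rows, the two entries are the same sentence, by the definition of explicit realisability. In the last row they are the instances at $\xi$ and $\eta$ of the single formula $\bar a\in\|\chi(v)\|$, so (Reg) applies. $\square$

## 4. Proof of self-realisability

Call $A$ *realisable* if $\mathsf{FSR}\vdash t\in|A|$ for some $\mathcal L$-term $t$. Variables of $t$ that are not free in $A$ may be replaced by $0$. So a realisable sentence has a closed realiser.

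### Terms

Let $p$ be an $\mathcal L$-term and $a$ a variable. The $s$-$m$-$n$ theorem gives an $\mathcal L$-term $\mu a.p$, in the variables of $p$ other than $a$, such that $\mathsf{PA}\vdash(\mu a.p)\cdot a\simeq p$. By (Pole), for $a$ not free in $A$, $\mathsf{GCR}$ proves

$$\forall a\,(a\in\|A\|\to p\in\mathbb P)\ \to\ \mu a.p\in|A|.\tag{3}$$

With $a$ fresh, define two primitive recursive functions and an operation on terms:

$$xy:=\mu a.\langle x,y,a\rangle,\qquad k(x):=\mu a.\langle(a)_0,x\rangle,\qquad \lambda x.t:=\mu a.\langle t[(a)_0/x],(a)_1\rangle .$$

Unlike $x\cdot y$, the application $xy$ is total. It associates to the left. The following hold in $\mathsf{GCR}$.

- **(a)** If $t\in|A\to B|$ and $u\in|A|$, then $tu\in|B|$. If $t\in|\forall xA(x)|$, then $tu\in|A(u)|$.
- **(b)** If $\forall x\,(x\in|A|\to t\in|B|)$, with $x$ not free in $A,B$, then $\lambda x.t\in|A\to B|$. If $\forall x\,(t\in|A|)$, then $\lambda x.t\in|\forall xA|$.
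- **(c)** If $r\in\|A\|$, then $k(r)\in|\neg A|$.

To prove each claim, let $a$ refute the formula to be realised and apply (3). In (a), $\langle u,a\rangle$ refutes the formula realised by $t$. In (b), $(a)_1$ refutes the formula realised by $t[(a)_0/x]$. In (c), $r$ refutes the formula realised by $(a)_0$. So in each case the required pair is in $\mathbb P$.

**Lemma 4.** *If $E$ is an equation and $\mathsf{GCR}\vdash E\to\|A\|=\|B\|$, then $\lambda x.\lambda y.\mu a.\langle x,y,a\rangle$ realises $E\to(A\to B)$.*

*Proof.* Let $x\in|E|$, $y\in|A|$ and $a\in\|B\|$. The hypothesis gives $E\to\langle y,a\rangle\in\mathbb P$. This is the formula $\langle y,a\rangle\in\|E\|$. Hence $\langle x,y,a\rangle\in\mathbb P$, and (3) and (b) finish the proof. $\square$

**Lemma 5.** *The logical and arithmetical axioms of $\mathsf{PA}$ in $\mathcal L_R$ are realisable. Modus ponens and generalisation preserve realisability.*

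*Proof.* The two rules are covered by (a) and (b). We use the following standard logical axioms, listed with their realisers. In the fourth, $v$ is not free in $A$.

$$
\begin{array}{ll}
A\to(B\to A) & \lambda x.\lambda y.x\\
(A\to(B\to C))\to((A\to B)\to(A\to C))\quad & \lambda x.\lambda y.\lambda z.xz(yz)\\
\forall vA(v)\to A(r) & \lambda x.xr\\
\forall v(A\to B)\to(A\to\forall vB) & \lambda x.\lambda y.\lambda v.xvy\\
\neg\neg A\to A & \lambda x.\mu a.\langle x,k(a),0\rangle
\end{array}
$$

The first four follow directly from (a) and (b). For the fifth, let $x\in|\neg\neg A|$ and $a\in\|A\|$. Then $k(a)\in|\neg A|$ and $0\in\|\bot\|$. So $\langle k(a),0\rangle\in\|\neg\neg A\|$, and hence $\langle x,k(a),0\rangle\in\mathbb P$.

Lemma 4 covers the equality axioms $v=w\to(A(v)\to A(w))$. By (3), $\mu a.a$ realises every equation provable in $\mathsf{PA}$. This covers $v=v$ and the defining equations of the function symbols. The successor axioms follow from the defining equations of predecessor and signum.

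For induction, define by primitive recursion

$$R(x,y,0)=x,\qquad R(x,y,n+1)=(yn)\,R(x,y,n).$$

Suppose $x\in|A(0)|$ and $y\in|\forall n(A(n)\to A(n+1))|$. By (a) and induction in $\mathsf{GCR}$, we have $R(x,y,n)\in|A(n)|$ for all $n$. So $\lambda x.\lambda y.\lambda n.R(x,y,n)$ realises

$$A(0)\to\big(\forall n(A(n)\to A(n+1))\to\forall nA(n)\big).\qquad\square$$

### Proof of Theorem 1

We use induction on derivations in $\mathsf{FSR}^\emptyset$. The axiom (Pole) follows logically from $\forall x\,\neg(x\in\mathbb P)$, so we may assume that the derivation does not use it.

*Logic and arithmetic* are covered by Lemma 5.

*The compositional axioms* (1) are realisable by Corollary 3 and Lemma 4.

*The empty pole.* The formula $x\in\|x\in\mathbb P\|$ is the tautology $x\in\mathbb P\to x\in\mathbb P$. By (c) and (b), $\lambda x.k(x)$ realises $\forall x\,\neg(x\in\mathbb P)$.

*The two rules.* Let $B$ be the sentence $s\in|A|$. The unquotation of $s\,T\,\ulcorner A\urcorner$ is $\ulcorner B\urcorner$. Hence, for every closed term $t$,

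$$\mathsf{FSR}\vdash t\in\big|\,s\,T\,\ulcorner A\urcorner\,\big|\iff\mathsf{FSR}\vdash t\,T\,\ulcorner B\urcorner\iff\mathsf{FSR}\vdash t\in|B| .$$

The first equivalence holds by Lemma 2 and (2). The second holds by NECR and CONECR. So the premise and conclusion of either rule have the same closed realisers. $\blacksquare$

## 5. Proof-theoretic strength

The theory $\mathsf{FSR}^+$ adds to $\mathsf{FSR}$ the *reflection rule*: from $s\,T\,\ulcorner A\urcorner$ infer $A$, for closed terms $s$ and $\mathcal L$-sentences $A$.

The theory $\mathsf{GCT}$ extends $\mathsf{PA}$ by a predicate $\mathrm{Tr}$ and the following axioms, with codes ranging over its own language:

- $\mathrm{Tr}\ulcorner\xi=\eta\urcorner$ holds iff $\xi$ and $\eta$ have the same value;
- $\mathrm{Tr}\ulcorner\phi\to\psi\urcorner\leftrightarrow(\mathrm{Tr}\,\phi\to\mathrm{Tr}\,\psi)$;
- $\mathrm{Tr}\ulcorner\forall v\,\chi(v)\urcorner\leftrightarrow\forall n\,\mathrm{Tr}\ulcorner\chi(\bar n)\urcorner$.

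The theory $\mathsf{FS}$ adds the rule NEC, from a sentence $A$ to $\mathrm{Tr}\ulcorner A\urcorner$, and its converse CONEC. Let $\mathsf{TI}$ be the schema of transfinite induction up to each ordinal below the Veblen ordinal $\varphi20$, in the language at hand.

**Theorem 6 ([3, §4]).** *The theories $\mathsf{FS}$, $\mathsf{PA}+\mathsf{TI}$, $\mathsf{FSR}^+$ and $\mathsf{FSR}^\emptyset+\mathsf{TI}$ have the same $\mathcal L$-theorems.*

We use the same two published results about truth as [3], in the form quoted there. Neither concerns realisability.

- **(H)** $\mathsf{FS}$, $\mathsf{GCT}+\mathrm{NEC}$ and $\mathsf{PA}+\mathsf{TI}$ have the same $\mathcal L$-theorems (Halbach [2, Theorem 5.13]).
- **(LR)** $\mathsf{FS}$ proves $\mathsf{TI}$ for its whole language (Leigh and Rathjen [6, Theorem 2.41]).

*Proof.* By (H), the three steps below suffice. The translations $\sigma,\tau$ are those of [3], with a small change to $\tau$. Both fix equations and commute with $\to$, $\forall$ and substitution. They therefore preserve the induction and $\mathsf{TI}$ schemas. Each uses a function symbol for its own action on codes, supplied by the primitive recursion theorem.

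**Step 1: $\mathsf{FSR}^+$ and $\mathsf{FSR}^\emptyset$ have the same $\mathcal L$-theorems.** In $\mathsf{FSR}^\emptyset$, axiom (T) says that $x\,T\,\phi$ holds iff $[\phi]$ is empty, whatever $x$ is. Put $V(y):\equiv0\,T\,y$. The other compositional axioms give:

- $[\ulcorner\xi=\eta\urcorner]$ is empty iff $\xi$ and $\eta$ have the same value;
- $[\ulcorner\phi\to\psi\urcorner]$ is nonempty iff $V(\phi)$ holds and $[\psi]$ is nonempty;
- $[\ulcorner\forall v\,\chi(v)\urcorner]$ is nonempty iff some $[\ulcorner\chi(\bar n)\urcorner]$ is nonempty.

So $V$ satisfies the three truth axioms for $\mathcal L_R$-sentences. Induction on formulas then gives $V(\ulcorner A\urcorner)\leftrightarrow A$ for each $\mathcal L$-sentence $A$. Hence $\mathsf{FSR}^\emptyset$ is closed under reflection and contains $\mathsf{FSR}^+$.

Conversely, every $\mathcal L$-sentence provable in $\mathsf{FSR}^\emptyset$ is provable in $\mathsf{FSR}^+$, by Theorem 1, NECR and reflection.

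**Step 2: $\mathsf{FSR}^\emptyset$ proves all $\mathcal L$-theorems of $\mathsf{GCT}+\mathrm{NEC}$.** Let $\sigma$ replace $\mathrm{Tr}(r)$ by $V(\sigma(r))$. By Step 1, the truth axioms translate to theorems of $\mathsf{FSR}^\emptyset$.

For NEC, suppose that $\mathsf{FSR}^\emptyset\vdash A^\sigma$. Theorem 1 and NECR give $t\,T\,\ulcorner A^\sigma\urcorner$ for some closed $t$. Hence $V(\ulcorner A^\sigma\urcorner)$, which is equivalent to $(\mathrm{Tr}\ulcorner A\urcorner)^\sigma$.

**Step 3: $\mathsf{FS}$ proves all $\mathcal L$-theorems of $\mathsf{FSR}^\emptyset+\mathsf{TI}$.** Put $W(y):\equiv\forall z\,(z=\tau(y)\to\mathrm{Tr}\,z)$, where $\tau$ replaces

$$r\in\mathbb P\ \text{ by }\ \bot,\qquad r\,F\,u\ \text{ by }\ W(\rho_F(r,u)),\qquad r\,T\,u\ \text{ by }\ W(\rho_T(r,u)).$$

Work in $\mathsf{GCT}$. Since $W(y)\leftrightarrow\mathrm{Tr}\,\tau(y)$, the predicate $W$ satisfies the three truth axioms for $\mathcal L_R$-sentences. It is false of every sentence $\xi\in\mathbb P$.

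It is also *regular*: $W(\ulcorner\chi(\xi)\urcorner)$ depends only on $\chi$ and the value of $\xi$. This follows from the truth axioms by induction on the number of logical symbols in $\chi$. In the atomic case, $\xi$ occurs in the translated sentence only inside an equation, which is the purpose of the variable $z$.

The induction of Lemma 2 now gives, for each schematic $C$,

$$\mathsf{GCT}\vdash C^\tau\leftrightarrow W(C^\circ).\tag{4}$$

Indeed, for $F$- and $T$-atoms this is the definition of $\tau$ together with regularity. For $r\in\mathbb P$ both sides are false. The remaining cases are the truth axioms for $W$.

By (4), regularity and the table in Corollary 3, all compositional axioms translate to theorems of $\mathsf{GCT}$. The axioms (Pole) and $\forall x\,\neg(x\in\mathbb P)$ translate to logical truths, and (LR) covers $\mathsf{TI}$.

Finally, let $B$ be the sentence $s\in|A|$. By (4), $(s\,T\,\ulcorner A\urcorner)^\tau$ is equivalent to $\mathrm{Tr}\ulcorner B^\tau\urcorner$. So NECR and CONECR translate to NEC and CONEC. $\blacksquare$
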